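# Iterative Constructions below the Square-Root Barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta, Roth and Ullman showed that an iterative database construction (IDC) making at most $B$ updates yields a differentially private mechanism for $k$ adaptive low-sensitivity queries. For fixed privacy parameters, the additional error is $O(\sqrt B\log k)$. We show that this is the case $p=1$ of a stronger bound: if the queries are 1-Lipschitz in the $\ell_p$ norm of the histogram and $B\le k$, the additional error is $O\big((\sqrt B\log(2k/B))^{1/p}\big)$. More generally, we determine the optimal additional error for every symmetric norm, up to an absolute constant, as a function of $B$, $k$, $\epsilon$ and $\delta\le c\epsilon^2$.

We also obtain error $O(B^{1/4}\sqrt{\log k}+\log k)$ for Lipschitz functions of any statistic of Euclidean sensitivity one, in any dimension. This mechanism uses a new form of the sparse vector technique, which moves a private copy of the statistic after every test. It follows that the optimal error for $k$ adaptive Lipschitz functions of a $d$-dimensional statistic is $\tilde\Theta(\min\{k,d\}^{1/4})$. Input and output perturbation give $\tilde O(\min\{k,d\}^{1/2})$.

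## 1 Introduction

Suppose a curator holds a weighted graph recording how many messages each pair of people has exchanged, and an analyst studies it one question at a time. Some questions are linear, such as the weight of a cut. Many are not: the densest part of a given cut, an eigenvalue of an induced subgraph, or the Euclidean distance to the nearest block model. The curator wants to answer them while guaranteeing differential privacy [DMNS06].

The general tool for this task is due to Gupta, Roth and Ullman [GRU12]. They start from a non-private procedure, called an IDC, which guesses each answer and can be wrong by more than $\alpha$ at most $B$ times. They convert it into a private interactive mechanism for $k$ queries of sensitivity one. With the sharper dependence on $\delta$ from [DR14], its error is, with probability $1-\beta$,
$$O\Big(\alpha+\frac{\sqrt{B\log(1/\delta)}\,\log(k/\beta)}{\epsilon}\Big).\tag{1}$$

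The factor $\sqrt B$ comes from composition, and it is necessary for counting queries. But sensitivity only measures how a query responds to $\ell_1$ changes of the histogram. The three nonlinear statistics above are also Lipschitz in $\ell_2$, and (1) makes no use of this. We show that such information reduces the exponent of $B$, and we determine by how much.

| Queries | Previous bound | This paper | Lower bound |
|---|---|---|---|
| Sensitivity one, given an IDC | $\sqrt B\log k$ | $\sqrt B\log\frac{2k}B$ | matching |
| $\ell_p$-Lipschitz, given an IDC | $\sqrt B\log k$ | $(\sqrt B\log\frac{2k}B)^{1/p}$ | matching |
| Lipschitz in a Euclidean statistic, given an IDC | $\sqrt B\log k$ | $B^{1/4}\sqrt{\log k}+\log k$ | $B^{1/4}\sqrt{\log\frac{2k}B}$ |
| All $\ell_p$-Lipschitz queries | $\min\{s^{1/2},\lvert\mathcal X\rvert^{1/p}\}$ | $s^{1/(2p)}$ | matching |
| All Lipschitz functions of a statistic in $\mathbb R^d$ | $\min\{k,d\}^{1/2}$ | $\min\{k,d\}^{1/4}$ | matching |

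*Table 1. Error bounds for fixed $\epsilon,\delta,\beta$ and $B\le k$, omitting the error $\alpha$ of the IDC. Here $s=\min\{k,n,\lvert\mathcal X\rvert\}$, where $n$ is the database size and $\mathcal X$ the universe. The last two rows hide logarithmic factors. The previous bounds come from (1) and from input or output perturbation.*

### 1.1 Our Results and Techniques

Throughout, put
$$\tau=\ln\frac1\delta,\qquad w=\frac\tau\epsilon,\qquad R=\frac{\sqrt{B\min\{B,\tau\}}}{\epsilon}\,\ln\frac{k+B}{B\beta},\tag{2}$$
with $\tau=w=\infty$ when $\delta=0$.

Our first result (Theorem 4.1) makes no sensitivity assumption. The error on a query $Q$ is at most $\alpha$ plus the largest change in $Q$ caused by altering the histogram by $O(R)$ in total *and by $O(w)$ in each entry*. For queries of sensitivity one, this replaces $\log k$ in (1) by $\log(2k/B)$. For $\ell_p$-Lipschitz queries it gives
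$$\alpha+O\big(\min\{R,\ w^{1-1/p}R^{1/p}\}\big).$$
The idea is short. We publish a box that contains the histogram, and then run the sparse vector technique on distances to level sets of the query within that box. Theorem 6.1 shows that the resulting error is optimal for every symmetric norm.

Our second result (Theorem 5.1) replaces the histogram by any statistic $\Phi$ of Euclidean sensitivity one, such as a sum of feature vectors or a covariance matrix. One person can now affect every coordinate, so the box argument no longer applies. Instead, we keep a private copy of $\Phi(x)$. After each test, we move the copy in the direction that makes the announced outcome more likely.

On the true input these moves have mean zero, so the copy drifts slowly. The copy belonging to an adjacent input, driven by the same transcript, is pulled toward the true copy whenever a test distinguishes them. The total privacy loss is therefore paid for by the decrease of one squared distance. A squared distance is also the potential behind the Frieze/Kannan IDC of [GRU12], where it proves accuracy. Here it proves privacy.

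Our bounds concern error. For general nonlinear queries, the mechanisms need not be computationally efficient.

### 1.2 Related Work

The IDC framework generalizes the median mechanism [RR10] and private multiplicative weights [HR10]. Fingerprinting arguments [BUV14, SU17, LT24] show that its bounds for worst-case linear queries are tight in the main ranges of parameters. Cohen et al. [CLNSS23] improve the dependence on $\beta$, which we do not optimize. De [De12] proved lower bounds for nonlinear queries under pure privacy.

The closest recent work is by Nikolov and Tang [NT26], following [NTU26]. They combine a layered Euclidean IDC with target charging [CL23] to answer adaptive *linear* queries within a polylogarithmic factor of the factorization norm. For linear functions of a Euclidean statistic, this is generally better than Theorem 5.1. Our lower bound shows that no such guarantee holds for Lipschitz functions. The release of all cuts of a graph, which motivated [GRU12], has since been treated in [EKKL20, E+26, LM26]. We do not improve those results.

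Several of our ingredients are borrowed. Distances to level sets underlie propose-test-release [DL09] and the inverse sensitivity mechanism [AD20]. Lowering sensitivity by restricting the domain appears in [BBDS13]. Our box comes from truncated Laplace noise [GDGK20].

Repairing rare errors with further rounds of sparse vector is due to [SU16, GZ21, GKM21]. Those papers, and [DK22], treat the case in which every query is answered with noise. Our Euclidean update is similar in spirit to stochastic localization [Eld13] and the self-balancing walk [ALS21]. The lower bound combines reconstruction [DN03, DMT07] with the composition and group privacy arguments of [BUV14, SU16].

## 2 Preliminaries

A database is a histogram $x\in\mathbb N^{\mathcal X}$ over a finite universe. Databases $x,x'$ are *adjacent* if $\|x-x'\|_1\le1$. A query is any function $Q:\mathbb N^{\mathcal X}\to\mathbb R$. It has *sensitivity one* if it is 1-Lipschitz in $\ell_1$.

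We assume $0<\epsilon\le1$, $0\le\delta\le1/3$ and $0<\beta\le1/2$. The letters $c,C$ denote positive absolute constants.

**Definition 2.1 (Differential Privacy).** An interactive mechanism is $(\epsilon,\delta)$-*private* if, for every analyst and all adjacent $x,x'$, the transcript distributions $P,P'$ satisfy $P(S)\le e^\epsilon P'(S)+\delta$ for every event $S$.

It suffices to consider deterministic analysts. Our accuracy guarantees hold even if the analyst knows $x$. We use four standard facts.

1. *AboveThreshold* [DNRRV09; DR14, Theorem 3.23]. Draw a threshold from $\mathrm{Lap}(2/\epsilon')$. On each sensitivity-one query $g$, say $\top$ and stop if $g(x)+\mathrm{Lap}(4/\epsilon')$ is at least the threshold, and otherwise say $\bot$. Such a run is $(\epsilon',0)$-private.
2. *Composition* [DRV10]. A sequence of $m$ mechanisms, each $(\epsilon',0)$-private, is $(\epsilon,\delta)$-private if $\epsilon'=\epsilon/\big(4\sqrt{m\min\{m,\ln(1/\delta)\}}\big)$.
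3. *Interleaving* [VW21]. Concurrent $(\epsilon_i,\delta_i)$-private mechanisms with $\sum\epsilon_i\le1$ are together $(\sum\epsilon_i,\,e\sum\delta_i)$-private. To see this, change the input of one mechanism at a time, treating the others as part of the analyst.
4. *Group privacy.* If $\|x-x'\|_1\le t$, then $P(S)\le e^{t\epsilon}(P'(S)+\delta/\epsilon)$.

We also need two results about a separable Hilbert space $\mathcal H$.

**Theorem 2.2 ([LL86]).** If $f:\mathcal H\to\mathbb R$ is bounded and 1-Lipschitz and $\rho>0$, then
$$g(y)=\sup_z\inf_v\Big\{f(v)+\frac{\|v-z\|^2}{4\rho}-\frac{\|z-y\|^2}{2\rho}\Big\}$$
is differentiable. Moreover $f-\rho\le g\le f$, $\|\nabla g\|\le1$, and $\nabla g$ is $(1/\rho)$-Lipschitz.

**Theorem 2.3 ([Pin94, Theorem 3.4], Bernstein form).** Let $S_t$ be a martingale in $\mathcal H$ with $S_0=0$. Suppose its increments have norm at most 1 and their conditional second moments sum to at most $V$. Then $\Pr[\max_t\|S_t\|\ge r]\le2\exp\big(-r^2/(2V+2r/3)\big)$.

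**Symmetric norms.** A norm on finitely supported sequences is *symmetric* if it is invariant under permutations and sign changes of the coordinates. Let $\varphi(t)$ be the norm of the indicator of $t$ coordinates. For $\ell_p$ this is $t^{1/p}$. Averaging over signs and over subsets shows that $\varphi(t)$ is nondecreasing and $\varphi(t)/t$ is nonincreasing.

Let $t$ be an integer, and suppose $\|v\|_\infty\le u$ and $\|v\|_1\le ut$. Then $v/u$ is a convex combination of $\{0,\pm1\}$-vectors with at most $t$ nonzero entries, so
$$\|v\|\le u\,\varphi(t).\tag{3}$$

## 3 Iterative Database Constructions

**Definition 3.1 (IDC).** Consider a deterministic procedure that sees queries as they arrive and holds an estimate $\Lambda$ for the current query $Q$. An *update* gives it a sign $s$, after which it may revise its estimate. The update is *valid* for $x$ if $s(Q(x)-\Lambda)>\alpha$. The procedure is an $(\alpha,B)$-*IDC at $x$* for a class $\mathcal Q$ if, on any $k$ queries from $\mathcal Q$, every sequence of valid updates has length at most $B$.

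We take $B$ to be a positive integer. In [GRU12] an update supplies an approximate answer, but each construction considered there uses only the resulting sign. We use three examples.

- *Multiplicative weights* is an $(\alpha,\lceil4n^2\ln|\mathcal X|/\alpha^2\rceil)$-IDC for linear queries with coefficients in $[0,1]$, at databases of size $n$ [HR10, GRU12].
- *The median construction* [RR10] starts from $K$ candidates, one of which agrees with $x$ to within $\alpha$ on every query. It estimates by the median and, on an update, keeps the candidates strictly on the indicated side. A valid update keeps the good candidate and at most half of all candidates, so there are at most $\log_2K$ of them.
- *Bisection* starts each query from an interval of length $W$ known to contain the answer. With $\alpha=1$, it receives at most $k\log_2(2+W)$ valid updates.

Our mechanisms access the database only through the following object.

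**Definition 3.2 (Proximity Tester).** Fix a neighborhood $\mathcal K(x)$ for each database $x$. An $(M,N)$-*tester* receives up to $M$ adaptively chosen sets $A$ of databases and answers each with *outside* or *near*. It halts after answering *outside* $N$ times. A run is *correct* if $x\notin A$ whenever the answer is *outside*, and $A\cap\mathcal K(x)\ne\emptyset$ whenever the answer is *near*.

From now on, $M=2(k+B)$ and $N=B+1$.

> **Algorithm 1: Query release from an IDC and a tester.** On each query $Q$:
>
> 1. Let $\Lambda$ be the estimate of the IDC.
> 2. For $s=+1$ and then $s=-1$, test the set $A_s=\{z: s(Q(z)-\Lambda)\le\alpha\}$. On *outside*, update the IDC with $s$ and return to Step 1.
> 3. If both answers are *near*, output $\Lambda$.
>
> If the tester has halted, output the current estimate without testing.

**Lemma 3.3.** Algorithm 1 is as private as its tester. If the procedure is an $(\alpha,B)$-IDC at $x$ and the tester's run is correct, then the error on every query $Q$ is at most $\alpha+\sup_{z\in\mathcal K(x)}|Q(z)-Q(x)|$.

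*Proof.* Privacy follows by post-processing. In a correct run every update is valid. So there are at most $B$ updates and $2(k+B)$ tests, and the tester does not halt prematurely. When $\Lambda$ is output, there are $z_+,z_-\in\mathcal K(x)$ with $Q(z_+)-\alpha\le\Lambda\le Q(z_-)+\alpha$. ∎

## 4 Query Release from Iterative Database Construction

**Theorem 4.1.** Given an IDC, there is an $(\epsilon,\delta)$-private mechanism for $k$ adaptive queries with the following guarantee. If it is an $(\alpha,B)$-IDC at $x$, then with probability at least $1-\beta$ the error on every query $Q$ is at most
$$\alpha+\sup\big\{|Q(z)-Q(x)|:\ \|z-x\|_1\le CR,\ \ \|z-x\|_\infty\le Cw\big\}.$$

The tester has stages $i=0,\dots,I$, where $I=\lfloor\log_{16}N\rfloor$. Each stage checks the preceding one, using less noise and a smaller budget of corrections. Put
$$N_i=\frac N{16^i},\qquad m_i=\lfloor5N_i\rfloor,\qquad \epsilon_i'=\frac{2^{-i-2}\,\epsilon}{4\sqrt{m_i\min\{m_i,\ln(2^{i+4}/\delta)\}}},$$
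$$\Delta_i=\frac8{\epsilon_i'}\ln\frac{11\cdot2^{i+1}M}{\beta N_{i+1}},\qquad E_i=3\sum_{j\le i}\Delta_j,\qquad E=E_I,\qquad w_0=1+\frac2\epsilon\ln\frac8\delta .$$

> **Algorithm 2: The box tester.** Release $y=x+\xi$, where the coordinates of $\xi$ are independent with density proportional to $e^{-\epsilon|s|/2}$ on $[-w_0,w_0]$. Let $\mathrm{Box}$ be the set of databases $z$ with $\|z-y\|_\infty\le w_0$. (If $\delta=0$, it is the set of all databases.)
>
> Stage $i$ runs AboveThreshold with parameter $\epsilon_i'$. It starts a new run after each $\top$, and whenever a run has served $\lceil M/N_i\rceil$ queries. After finishing $m_i$ runs it becomes *inactive* and always says $\bot$.
>
> On a set $A$:
>
> 1. Define $g(x)=\min\{\mathrm{dist}_1(x,A\cap\mathrm{Box}),\,4E\}-2E$.
> 2. Give $g$ to stage 0. Set $s_0=+1$ on $\top$ and $s_0=-1$ on $\bot$.
> 3. For $i=1,\dots,I$, give $-s_{i-1}g-E_{i-1}-2\Delta_i$ to stage $i$. Set $s_i=-s_{i-1}$ on $\top$ and $s_i=s_{i-1}$ on $\bot$.
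> 4. Answer *outside* if $s_I=+1$, and *near* otherwise.

### 4.1 Privacy Analysis

**Lemma 4.2.** Algorithm 2 is $(\epsilon,\delta)$-private.

*Proof.* Adjacent databases differ by one in one coordinate. On their common support, the two densities of $y$ have ratio at most $e^{\epsilon/2}$. Each puts mass at most $e^{-\epsilon(w_0-1)/2}=\delta/8$ outside the support of the other. So $y$ is $(\epsilon/2,\delta/8)$-private.

Treat the outputs of all stages as public. Every query given to a stage is then a public function of sensitivity one. By composition, stage $i$ is $(2^{-i-2}\epsilon,\,2^{-i-4}\delta)$-private. Interleaving completes the proof. ∎

### 4.2 Utility Analysis

**Lemma 4.3.** We have $E=O(R)$. With probability at least $1-\beta$, every test satisfies $s_I\,g(x)\ge-E$.

*Proof.* We have $1/\epsilon_i'=O\big(2^{-i}\sqrt{i+1}\,\sqrt{N\min\{N,\tau\}}/\epsilon\big)$. The logarithm in $\Delta_i$ is $O\big((i+1)\ln\frac{k+B}{B\beta}\big)$. Summing over $i$ gives $E=O(R)$.

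Call a test *spoiled at stage $i$* if that stage is active and its query noise or current threshold exceeds $\Delta_i/2$ in absolute value. There are at most $M$ query noises. There are at most $5N_i$ thresholds, each serving at most $2M/N_i$ tests. So the expected number of tests spoiled at stage $i$ is at most
$$11M\,e^{-\epsilon_i'\Delta_i/8}=2^{-i-1}\beta N_{i+1}.$$
By Markov's inequality, with probability at least $1-\beta$, fewer than $N_{i+1}$ tests are spoiled at stage $i$, for every $i$. Assume this. Since $N_{I+1}<1$, no test is spoiled at stage $I$.

Consider a test during which all stages are active, and suppose it is unspoiled at stage $i$. We claim that $s_ig(x)\ge-E_i$. This is immediate for $i=0$. For $i\ge1$, the answer $\bot$ gives $-s_{i-1}g(x)\le E_{i-1}+3\Delta_i=E_i$. The answer $\top$ gives $s_{i-1}g(x)<-E_{i-1}$, and hence $s_ig(x)>0$. This proves the claim. It also shows that a $\top$ at stage $i\ge1$ occurs only on a test spoiled at stage $i$ or $i-1$.

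It remains to show, by induction on the tests, that all stages stay active. Suppose they have been active so far. Stage $i\ge1$ has said $\top$ fewer than $N_i+N_{i+1}\le2N_i$ times. Each $\top$ of stage 0 either led to *outside* or was reversed later, in which case the test was spoiled at some stage. So stage 0 has said $\top$ at most $N+\sum_{i\ge1}N_i\le2N_0$ times.

At most $N_i$ runs of stage $i$ have ended by reaching their length limit. Thus at most $3N_i<m_i$ of its runs have ended, and it is active for the next test. The claim for $i=I$ now proves the lemma. ∎

*Proof of Theorem 4.1.* We always have $x\in\mathrm{Box}$. Assume the event of Lemma 4.3. If the answer is *outside*, then $\mathrm{dist}_1(x,A\cap\mathrm{Box})\ge E>0$, so $x\notin A$. If it is *near*, then some $z\in A\cap\mathrm{Box}$ has $\|z-x\|_1\le3E$ and $\|z-x\|_\infty\le2w_0$. Apply Lemmas 3.3 and 4.2. ∎

For a symmetric norm, define
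$$u=\min\{w,R\},\qquad \omega=u\,\varphi\big(\lceil R/u\rceil\big).\tag{4}$$
Theorem 4.1 and (3) give the following.

**Corollary 4.4.** If the queries are 1-Lipschitz in a symmetric norm, the error is at most $\alpha+O(\omega)$. For $\ell_p$ with $1\le p\le\infty$, we have $\omega=\Theta(u^{1-1/p}R^{1/p})$. In particular, when $B\ge\tau$,
$$\omega=\Theta\Bigg(\frac{\tau}{\epsilon}\Big(\sqrt{\frac B\tau}\,\ln\frac{k+B}{B\beta}\Big)^{1/p}\Bigg).$$

**Remark 4.5.** The case $p=1$ sharpens the bound for private multiplicative weights. Let $\delta>0$ and $|\mathcal X|\ge2$. Put $B_0=\epsilon n\sqrt{\ln|\mathcal X|/\tau}$ and $L_0=\ln((2+k/B_0)/\beta)$. Taking $B=\lceil B_0/L_0\rceil$ gives error
$$O\big(\sqrt{nL_0/\epsilon}\,(\tau\ln|\mathcal X|)^{1/4}\big)$$
for adaptive linear queries. (If $B_0<L_0$, this bound is trivial.) The usual bound has $\ln(k/\beta)$ in place of $L_0$.

## 5 Query Release under Euclidean Sensitivity

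Let $\Phi:\mathbb N^{\mathcal X}\to\mathcal H$ satisfy $\|\Phi(x)-\Phi(x')\|\le1$ for all adjacent $x,x'$.

**Theorem 5.1.** Let $0<\delta\le\beta$ and $L=\ln((k+B)/\beta)$. Given an IDC, there is an $(\epsilon,\delta)$-private mechanism for $k$ adaptive queries with the following guarantee. If it is an $(\alpha,B)$-IDC at $x$, then with probability at least $1-\beta$ the error on every query $Q$ is at most
$$\alpha+\sup\big\{|Q(z)-Q(x)|:\ \|\Phi(z)-\Phi(x)\|\le5\rho\big\},$$
where
$$\rho=O\Big(\frac{B^{1/4}\,\tau^{3/4}\sqrt L+\tau L}{\epsilon}\Big).$$
In particular, the error is at most $\alpha+5\rho$ if $Q=f\circ\Phi$ with $f$ 1-Lipschitz.

Set
$$\tau'=\ln\frac6\delta,\qquad L'=\ln\frac{2M}\beta,\qquad \bar N=N+2\tau',\qquad \eta=\frac{64\tau'}{\epsilon^2},$$
$$\rho=\max\Big\{\big(30\,\eta L'\sqrt{\bar N\tau'}\big)^{1/2},\ \frac{8\tau'L'}\epsilon\Big\},\qquad \lambda=\frac{L'}\rho,\qquad \kappa=\frac{\eta\lambda}\rho .$$
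Then $\rho$ has the stated order, and
$$\lambda\le\frac{\epsilon}{8\tau'},\qquad \eta\lambda^2\le1\le\eta,\qquad \kappa\le\frac1{30\sqrt{\bar N\tau'}}.\tag{5}$$
Let $\psi(\theta)=\ln(1+e^\theta)$, so that $\psi'$ is the logistic function.

> **Algorithm 3: The feedback tester.** Keep a private state $y$, initially $\Phi(x)$. On a set $A$:
>
> 1. Let $g$ be the function given by Theorem 2.2 for $f=\min\{\mathrm{dist}(\cdot,\Phi(A)),\,5\rho\}-2\rho$.
> 2. Put $p=\psi'(\lambda g(y))$ and draw $o\sim\mathrm{Bernoulli}(p)$.
> 3. Answer *outside* if $o=1$ and *near* if $o=0$.
> 4. Set $y\leftarrow y+\eta\lambda\,(o-p)\,\nabla g(y)$.

We index tests by $t$ and write $v_t=p_t(1-p_t)$. Let $c_t\in[-1,1]$ be determined by the transcript before test $t$. Since $e^s\le1+s+s^2$ for $|s|\le1$, the process $\exp\sum_t\big(c_t(o_t-p_t)-c_t^2v_t\big)$ is a supermartingale. So, except with probability $e^{-\tau'}$, all partial sums satisfy
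$$\sum_tc_t(o_t-p_t)\le\sum_tc_t^2v_t+\tau'.\tag{6}$$
Take $c_t=-1/2$ and use $\sum o_t\le N$. Except with probability $e^{-\tau'}$, we get
$$\sum_tp_t\le2\bar N.\tag{7}$$

### 5.1 Privacy Analysis

Fix a deterministic analyst and adjacent $x,x'$. Given the transcript, the state is a deterministic function of the input. Let $y$ and $y'$ be the states for $x$ and $x'$ under the *same* transcript. For the current test, put
$$D=y'-y,\qquad \theta=\lambda g(y),\qquad \zeta=\lambda g(y')-\lambda g(y).$$
Initially $\|D\|\le1$. Let $D^+$ be the difference of the states after the test.

**Lemma 5.2.** Suppose $\|D\|\le2$. Then $|\zeta|\le2\lambda$. There is a number $a$, independent of the outcome $o$, such that $|a|\le8\kappa$ and
$$\|D^+\|^2-\|D\|^2+\frac\eta4\,v\zeta^2\ \le\ a(o-p)+16\kappa^2(o+p).\tag{8}$$
Moreover, the privacy loss of the test satisfies
$$\ln\frac{\Pr[o\mid y]}{\Pr[o\mid y']}\ \le\ -\zeta(o-p)+v\zeta^2.\tag{9}$$

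*Proof.* Since $g$ is 1-Lipschitz, $|\zeta|\le2\lambda\le1/4$. Since $|\psi'''|\le\psi''$ and $\psi''(\theta)=v$, the function $\psi''$ lies in $[v/2,2v]$ between $\theta$ and $\theta+\zeta$. The left side of (9) equals
$$-\zeta(o-p)+\big[\psi(\theta+\zeta)-\psi(\theta)-p\zeta\big],$$
so Taylor's theorem gives (9).

Write $G=\nabla g(y)$ and $G'=\nabla g(y')$. By the mean value theorem, $\psi'(\theta+\zeta)-p=\tilde v\zeta$, with $v/2\le\tilde v\le\min\{2v,1/4\}$. Thus
$$D^+=D+\eta\lambda\big[(o-p)(G'-G)-\tilde v\zeta\,G'\big].$$
Smoothness gives $\|G'-G\|\le2/\rho$ and
$$|\lambda\langle G',D\rangle-\zeta|\le\frac{\lambda\|D\|^2}{2\rho}\le\frac{2\kappa}\eta.$$

The expansion of $\|D^+\|^2-\|D\|^2$ has three terms. The first is $a(o-p)$, where $a=2\eta\lambda\langle G'-G,D\rangle$. This satisfies $|a|\le8\kappa$. The second is
$$-2\eta\tilde v\zeta\cdot\lambda\langle G',D\rangle\ \le\ -2\eta\tilde v\zeta^2+4\kappa\tilde v|\zeta|\ \le\ -\eta\tilde v\zeta^2+\frac{4\kappa^2\tilde v}\eta\ \le\ -\eta\tilde v\zeta^2+8\kappa^2p .$$
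The third is the squared norm of the increment. By (5), it is at most
$$8\kappa^2(o-p)^2+2\eta^2\lambda^2\tilde v^2\zeta^2\ \le\ 8\kappa^2(o+p)+\tfrac12\eta\tilde v\zeta^2 .$$
Adding the three bounds and using $\tilde v\ge v/2$ proves (8). ∎

**Lemma 5.3.** Algorithm 3 is $(\epsilon,\delta)$-private.

*Proof.* Draw the transcript from input $x$. If $\|D\|$ ever exceeds 2, set $a_t=\zeta_t=0$ for all later tests. Apply (6) twice, with
$$c_t=\frac{a_t}{8\kappa}\sqrt{\frac{\tau'}{\bar N}}\qquad\text{and}\qquad c_t=-\frac{2\tau'}\epsilon\,\zeta_t .$$
Both choices lie in $[-1,1]$, by Lemma 5.2 and (5). Except with probability $3e^{-\tau'}\le\delta$, both instances of (6) hold, as does (7). Assume this.

The first instance and (7) give $\sum a_t(o_t-p_t)\le24\kappa\sqrt{\bar N\tau'}\le4/5$ for every partial sum. Also,
$$16\kappa^2\sum(o_t+p_t)\le48\kappa^2\bar N\le\frac1{10}.$$
Sum (8) over the tests up to any time before which $\|D\|$ has stayed at most 2. This yields
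$$\|D\|^2+\frac\eta4\sum_tv_t\zeta_t^2\le2.$$
By induction, $\|D\|$ never exceeds 2, and therefore $\sum_tv_t\zeta_t^2\le8/\eta$ over the whole run.

By (9) and the second instance of (6), the total privacy loss is at most
$$\Big(1+\frac{2\tau'}\epsilon\Big)\sum_tv_t\zeta_t^2+\frac\epsilon2\ \le\ \frac{4\tau'}\epsilon\cdot\frac{\epsilon^2}{8\tau'}+\frac\epsilon2=\epsilon .$$
So the privacy loss exceeds $\epsilon$ with probability at most $\delta$, which proves the lemma. ∎

### 5.2 Utility Analysis

**Lemma 5.4.** With probability at least $1-\beta$, the run of Algorithm 3 is correct for $\mathcal K(x)=\{z:\|\Phi(z)-\Phi(x)\|\le5\rho\}$.

*Proof.* At every time $y-\Phi(x)=\kappa\rho\,S$, where $S=\sum_t(o_t-p_t)\nabla g_t(y_t)$. This is a martingale whose increments have norm at most 1 and conditional second moment at most $p_t$. Stop it just before $\sum p_t$ would exceed $2\bar N$.

Apply Theorem 2.3 with $V=2\bar N$ and $r=30\sqrt{\bar N\tau'}\le\min\{30\bar N,1/\kappa\}$. Together with (7), it shows that $\|y-\Phi(x)\|\le\rho$ throughout the run, except with probability $3e^{-\tau'}\le\beta/2$.

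Consider a test that starts with $\|y-\Phi(x)\|\le\rho$. If $x\in A$, then $g(y)\le f(y)\le-\rho$. If $A\cap\mathcal K(x)=\emptyset$, then $g(y)\ge f(y)-\rho\ge\rho$. In either case the incorrect answer has probability at most $e^{-\lambda\rho}=\beta/(2M)$. A union bound over the $M$ tests finishes the proof. ∎

Theorem 5.1 now follows from Lemmas 3.3, 5.3 and 5.4.

**Remark 5.5.** Let $1\le p\le2$. By Schoenberg's theorem [Sch38], the metric $\|\cdot\|_p^{p/2}$ embeds isometrically in Hilbert space. Theorem 5.1 therefore gives error $\alpha+O(\rho^{2/p})$ for $\ell_p$-Lipschitz functions of any statistic with $\ell_p$ sensitivity one. At $p=1$, the leading term is the $\sqrt B\log k$ of [GRU12].

## 6 Lower Bounds

**Theorem 6.1.** Fix a symmetric norm. Let $C\le B\le k$, $0\le\delta\le c\epsilon^2$ and $\beta=1/10$, and define $\omega$ by (4). There are a universe, a set $\mathcal S$ of databases, and at most $k$ queries, each 1-Lipschitz in the norm, such that:

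1. For every $\gamma\in(0,1]$, the queries have a single procedure that is a $(\gamma\omega,\,O(B/\gamma^2))$-IDC at all $x\in\mathcal S$.
2. No $(\epsilon,\delta)$-private mechanism, even a non-interactive one, answers all the queries within $c\,\omega$ with probability $9/10$ for all $x\in\mathcal S$.

Taking $\gamma$ to be a small constant and rescaling $B$ shows that Corollary 4.4 is optimal up to an absolute constant. Now take the $\ell_2$ norm, let $\Phi$ be the identity, and let $B\ge\tau$. Then
$$\omega=\Theta\big(B^{1/4}\tau^{3/4}\sqrt{\log(2k/B)}\,/\epsilon\big).$$
So, for constant $\beta$, Theorem 5.1 is optimal up to a constant factor whenever $B^{1+\Omega(1)}\le k\le\exp\sqrt{B/\tau}$.

We begin with a standard embedding.

**Lemma 6.2.** For each $m$, there is a multiset $H$ of $256m$ vectors in $\{\pm1\}^m$ such that $\operatorname{avg}_{h\in H}|\langle h,v\rangle|\ge\|v\|_2/4$ for all $v\in\mathbb R^m$.

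*Proof.* Choose the vectors independently and uniformly. For a unit vector $v$, the second and fourth moments give $\mathbb E|\langle h,v\rangle|\ge1/\sqrt3$. By symmetrization and the contraction principle, the expected largest shortfall of the average below its mean, over unit vectors $v$, is at most $2\,\mathbb E\|\operatorname{avg}_hh\|_2\le1/8$. Finally, $1/\sqrt3-1/8>1/4$. ∎

**Lemma 6.3.** Let $\delta\le\epsilon^2$, and let $T,t,J,m$ be positive integers such that $b=Tt$ satisfies $64\le b\le\tau$. Put
$$\mu=\lfloor b/(32\epsilon)\rfloor,\qquad r=\lceil J\sqrt m\,\rceil,\qquad \omega'=\mu\,\varphi(r)/2.$$
There are a universe of size $Jm2^b$, a set $\mathcal S$ of databases of size $\mu Jm$, and $256Tm\,2^{Jt}$ queries, each 1-Lipschitz in the norm, such that:

1. For each $\gamma\in(0,1]$, one procedure is a $(\gamma\omega',\lceil256Tm/\gamma^2\rceil)$-IDC at all $x\in\mathcal S$.
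2. No $(\epsilon,\delta)$-private mechanism answers all the queries within $\omega'/5000$ with probability $9/10$ for all $x\in\mathcal S$.

*Proof.* **The databases.** There are $Jm$ *blocks*, arranged in $J$ groups of $m$. Each block holds a *symbol* in $\{\pm1\}^{[T]\times[t]}$. The universe consists of all pairs (block, symbol). A database in $\mathcal S$ chooses one symbol for each block and contains $\mu$ copies of each chosen pair.

For $i\in[T]$ and $l=(j,a)\in[J]\times[t]$, let $z^{i,l}\in\{\pm1\}^m$ list bit $(i,a)$ of the symbols in group $j$. These vectors partition the bits of all the symbols.

**The queries.** For $h\in H$ and $\sigma\in\{\pm1\}^{[J]\times[t]}$, put
$$F_{i,h,l}=\operatorname{clip}_{[-1,1]}\Big(\frac{\langle h,z^{i,l}\rangle}{25\sqrt m}\Big),\qquad q_{i,h,\sigma}=\frac1{Jt}\sum_l\sigma_lF_{i,h,l}.$$
Changing one block changes at most $t$ terms, each by at most $2/(25\sqrt m)$. So changing $s$ blocks changes $q_{i,h,\sigma}$ by at most $2\min\{1,s/r\}$. It moves the histogram by at least $\mu\varphi(s)\ge\mu\varphi(r)\min\{1,s/r\}$ in norm.

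Hence $Q_{i,h,\sigma}=\omega'q_{i,h,\sigma}$ is 1-Lipschitz on $\mathcal S$. Extend it to all databases by $Q(x)=\min_{x'\in\mathcal S}\{Q(x')+\|x-x'\|\}$.

**The IDC.** On $\mathcal S$, each $q$ has the form $\langle e,F\rangle$, where $\|e\|_2^2=1/(Jt)$ and $\|F\|_2^2\le256Tm\cdot Jt$. Maintain a vector $\tilde F$, initially zero, and estimate $Q$ by $\omega'\langle e,\tilde F\rangle$. On an update with sign $s$, add $s\gamma Jt\,e$ to $\tilde F$. A valid update decreases $\|F-\tilde F\|_2^2$ by at least $\gamma^2Jt$. This proves the first assertion.

**Reconstruction.** Suppose a mechanism violates the second assertion. Put $\xi=1/5000$, and choose all symbols independently and uniformly.

For each $(i,h)$, choose numbers $(\hat F_{i,h,l})_l$ whose values of $q_{i,h,\sigma}$ agree with the answers divided by $\omega'$ to within $\xi$, for all $\sigma$. Choose arbitrarily if no such numbers exist. When the answers are accurate, the true values are a possible choice. Maximizing over $\sigma$ then gives
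$$\operatorname{avg}_l|\hat F_{i,h,l}-F_{i,h,l}|\le2\xi.\tag{10}$$

Let $\hat z^{i,l}\in\{\pm1\}^m$ minimize $\operatorname{avg}_h|25\sqrt m\,\hat F_{i,h,l}-\langle h,\cdot\rangle|$. Let $\nu_{i,l}$ be the value of this objective at $z^{i,l}$. Lemma 6.2 gives $\|\hat z^{i,l}-z^{i,l}\|_2\le8\nu_{i,l}$. So the fraction $\phi$ of wrong bits in $\hat z^{i,l}$ satisfies $\phi\le\sqrt\phi\le4\nu_{i,l}/\sqrt m$. Moreover,
$$\nu_{i,l}\le25\sqrt m\,\operatorname{avg}_h|\hat F_{i,h,l}-F_{i,h,l}|+\operatorname{avg}_h\big(|\langle h,z^{i,l}\rangle|-25\sqrt m\big)_+ .$$
Since $(|s|-a)_+\le s^2/(4a)$ for $a>0$, the last term has expectation at most $\sqrt m/100$. Now use (10), allowing for the probability $0.1$ that the answers are inaccurate. The expected fraction of wrong bits overall is at most
$$0.1+200\xi+0.04=0.18 .$$

**Privacy.** Fix a block, and consider the event that at most a quarter of its $b$ bits are estimated wrongly. Replace its symbol in the mechanism's input by an independent one. The event, still referring to the original symbol, then has probability at most $e^{-b/8}$ by Hoeffding's inequality.

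The replacement moves the database by at most $2\mu\le b/(16\epsilon)$ in $\ell_1$. By group privacy, the original probability of the event is at most
$$e^{b/16}\big(e^{-b/8}+\delta/\epsilon\big)\le e^{-4}+\delta^{7/16}\le0.1 .$$
Here we used $64\le b\le\tau$ and $\delta\le\epsilon^2$. So the expected fraction of wrong bits is at least $0.9/4>0.18$, a contradiction. ∎

*Proof of Theorem 6.1.* Put $B'=\lfloor B/512\rfloor$ and $L^*=\lfloor\log_2(2k/B)\rfloor\ge1$. Apply Lemma 6.3 with
$$T=\min\{B',\lfloor\tau\rfloor\},\qquad m=\lfloor B'/T\rfloor,\qquad t=\min\{L^*,\lfloor\tau/T\rfloor\},\qquad J=\lfloor L^*/t\rfloor .$$
For suitable constants in the theorem, $64\le Tt\le\tau$. Also $256Tm\le B/2$, so there are at most $k$ queries. Finally,
$$\mu=\Theta\Big(\frac{\min\{TL^*,\tau\}}\epsilon\Big)=\Theta(u),\qquad \mu r=\Theta\Big(\frac{TtJ\sqrt m}\epsilon\Big)=\Theta\Big(\frac{L^*\sqrt{BT}}\epsilon\Big)=\Theta(R).$$
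Hence $\omega'=\Theta(\omega)$. ∎

## 7 Results for Arbitrary Lipschitz Queries

The median and bisection constructions work for every class of queries, so we can remove the hypothesis that an IDC is given. Here $\delta>0$, and $\tilde O$ hides factors polylogarithmic in $k,n,|\mathcal X|,d,1/\epsilon,1/\delta$ and $1/\beta$. The lower bounds assume $\delta\le c\epsilon^2$ and $\beta=1/10$, and that the minimum appearing in them is at least $C$.

**Corollary 7.1.** Let $1\le p<\infty$. On databases of size at most $n$, any $k$ adaptive queries that are 1-Lipschitz in $\ell_p$ can be answered privately with error
$$\tilde O\big(\min\{k,|\mathcal X|,n\}^{1/(2p)}/\epsilon\big).$$
Error $\Omega\big(\min\{k,|\mathcal X|,\epsilon n\}^{1/(2p)}/\epsilon\big)$ is necessary.

*Proof.* There are at most $\min\{(n+1)^{|\mathcal X|},(|\mathcal X|+1)^n\}$ databases, and each query ranges over an interval of length at most $2n$. So the median construction or bisection has $\alpha\le1$ and $B=\tilde O(\min\{k,|\mathcal X|,n\})$. Apply Corollary 4.4.

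For the lower bound, use Lemma 6.3 with $T=64$, $t=J=1$ and $m=\Theta(\min\{k,|\mathcal X|,\epsilon n\})$. ∎

For example, take multigraphs with at most $n$ edges, and statistics that are Lipschitz in the Frobenius norm of the adjacency matrix. These include the three nonlinear statistics in the introduction, with density normalized by $\sqrt{|S||T|}$ for vertex sets $S,T$. The error is $\tilde O(\min\{k,n\}^{1/4}/\epsilon)$, whereas (1) gives $\tilde O(\min\{k,n\}^{1/2}/\epsilon)$.

**Corollary 7.2.** Let $\Phi$ take values in $\mathbb R^d$ and have Euclidean sensitivity one. On databases of size at most $n$, any $k$ adaptive 1-Lipschitz functions of $\Phi(x)$ can be answered privately with error
$$\tilde O\big(\min\{k,d\}^{1/4}/\epsilon\big).$$
For some such $\Phi$, error $\Omega\big(\min\{k,d,\epsilon n\}^{1/4}/\epsilon\big)$ is necessary.

*Proof.* The statistic lies within distance $n$ of $\Phi(0)$. This ball has a 1-net with at most $(3n)^d$ points. So the median construction or bisection has $\alpha=1$ and $B=O(\min\{k,d\}\log(2n))$. Apply Theorem 5.1, first decreasing $\delta$ to $\beta$ if necessary.

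For the lower bound, let $\Phi$ be the identity and use Corollary 7.1 with $p=2$. The queries extend to 1-Lipschitz functions on $\mathbb R^d$ by the formula in Lemma 6.3. ∎

Corollary 4.4 and Theorem 6.1 settle the optimal use of an IDC for symmetric norms on the histogram. For a general Euclidean statistic, a logarithmic gap remains. We do not know whether the term $\tau L/\epsilon$ in Theorem 5.1 can be removed, or whether its $\log k$ can be replaced by $\log(2k/B)$. It is also open to find the right exponent for statistics whose sensitivity is bounded only in $\ell_p$ with $p>2$.

## References

- [AD20] H. Asi, J. Duchi. Near instance-optimality in differential privacy. arXiv:2005.10630.
- [ALS21] R. Alweiss, Y. Liu, M. Sawhney. Discrepancy minimization via a self-balancing walk. STOC 2021.
- [BBDS13] J. Blocki, A. Blum, A. Datta, O. Sheffet. Differentially private data analysis of social networks via restricted sensitivity. ITCS 2013.
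- [BUV14] M. Bun, J. Ullman, S. Vadhan. Fingerprinting codes and the price of approximate differential privacy. STOC 2014.
- [CL23] E. Cohen, X. Lyu. The target-charging technique for privacy analysis across interactive computations. NeurIPS 2023.
- [CLNSS23] E. Cohen, X. Lyu, J. Nelson, T. Sarlós, U. Stemmer. Generalized private selection and testing with high confidence. ITCS 2023.
- [De12] A. De. Lower bounds in differential privacy. TCC 2012.
- [DK22] Y. Dagan, G. Kur. A bounded-noise mechanism for differential privacy. COLT 2022.
- [DL09] C. Dwork, J. Lei. Differential privacy and robust statistics. STOC 2009.
- [DMNS06] C. Dwork, F. McSherry, K. Nissim, A. Smith. Calibrating noise to sensitivity in private data analysis. TCC 2006.
- [DMT07] C. Dwork, F. McSherry, K. Talwar. The price of privacy and the limits of LP decoding. STOC 2007.
- [DN03] I. Dinur, K. Nissim. Revealing information while preserving privacy. PODS 2003.
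- [DNRRV09] C. Dwork, M. Naor, O. Reingold, G. Rothblum, S. Vadhan. On the complexity of differentially private data release. STOC 2009.
- [DR14] C. Dwork, A. Roth. *The Algorithmic Foundations of Differential Privacy*. 2014.
- [DRV10] C. Dwork, G. Rothblum, S. Vadhan. Boosting and differential privacy. FOCS 2010.
- [E+26] M. Eliáš et al. Polynomial-time differentially private synthetic graph release with nearly-linear additive error. arXiv:2611.06670.
- [EKKL20] M. Eliáš, M. Kapralov, J. Kulkarni, Y. T. Lee. Differentially private release of synthetic graphs. SODA 2020.
- [Eld13] R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. GAFA, 2013.
- [GDGK20] Q. Geng, W. Ding, R. Guo, S. Kumar. Tight analysis of privacy and utility tradeoff in approximate differential privacy. AISTATS 2020.
- [GKM21] B. Ghazi, R. Kumar, P. Manurangsi. On avoiding the union bound when answering multiple differentially private queries. COLT 2021.
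- [GRU12] A. Gupta, A. Roth, J. Ullman. Iterative constructions and private data release. TCC 2012; arXiv:1107.3731.
- [GZ21] A. Ganesh, J. Zhao. Privately answering counting queries with generalized Gaussian mechanisms. FORC 2021.
- [HR10] M. Hardt, G. Rothblum. A multiplicative weights mechanism for privacy-preserving data analysis. FOCS 2010.
- [LL86] J.-M. Lasry, P.-L. Lions. A remark on regularization in Hilbert spaces. Israel J. Math., 1986.
- [LM26] C. Liu, B. Meng. Tight bounds for differentially private cut release. arXiv:2611.19538.
- [LT24] X. Lyu, K. Talwar. Fingerprinting codes meet geometry. arXiv:2412.14396.
- [NT26] A. Nikolov, H. Tang. Private online release of adaptive linear queries. arXiv:2611.05602.
- [NTU26] A. Nikolov, H. Tang, J. Ullman. Online matrix factorization, online private query release, and online discrepancy minimization. STOC 2026.
- [Pin94] I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. Ann. Probab., 1994.
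- [RR10] A. Roth, T. Roughgarden. Interactive privacy via the median mechanism. STOC 2010.
- [Sch38] I. J. Schoenberg. Metric spaces and positive definite functions. Trans. AMS, 1938.
- [SU16] T. Steinke, J. Ullman. Between pure and approximate differential privacy. J. Privacy and Confidentiality, 2016.
- [SU17] T. Steinke, J. Ullman. Tight lower bounds for differentially private selection. FOCS 2017.
- [VW21] S. Vadhan, T. Wang. Concurrent composition of differential privacy. TCC 2021.
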